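\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\scA}{\mathscr A}
\newcommand{\scB}{\mathscr B}
\newcommand{\scP}{\mathscr P}
\newcommand{\Areg}{\scA_R}
\newcommand{\DC}{\boldsymbol\omega}
\newcommand{\sfm}{\mathsf m}
\newcommand{\Weyl}{\mathbb W}
\newcommand{\ft}{\tilde{\mathfrak t}}
\newcommand{\Gr}{\mathrm{Gr}}
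\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\tbox}{\mathbin{\tilde\boxtimes}}
\newcommand{\ttimes}{\mathbin{\tilde\times}}

\begin{document}

\title[Ring objects and the regular sheaf]
{Ring objects from Coulomb branches and the regular sheaf: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg and Nakajima attached a commutative ring object
in the derived Satake category to every representation of a reductive
group. They showed that the quiver with dimensions $1,2,\dots,N$ yields
the regular sheaf of $\PGL(N)$. We give a short proof of this theorem:
we compute the determinant of an $N\times N$ matrix of monopole
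operators by Lagrange interpolation, and count Gelfand-Tsetlin patterns.

We also give a direct proof of the commutativity for an arbitrary
representation, and recover the description of Coulomb branches of star
shaped quivers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bN$ be a finite dimensional representation of a complex reductive
group $G$. Braverman, Finkelberg and Nakajima \cite{BFN18} define the
Coulomb branch of $(G,\bN\oplus\bN^*)$ as the spectrum of a convolution
algebra $H^{G_\cO}_*(\cR)$. In \cite{BFN19} they lift this algebra to a
complex on the affine Grassmannian, and prove two theorems about it.
The first says that the complex is a commutative ring object. The second
concerns the quiver with dimensions $1,2,\dots,N$. It says that the
direct image $\scA$ of its ring object on $\Gr_{\PGL(N)}$ is the
\emph{regular sheaf} $\Areg$ of \cite{ABG}, which corresponds to
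$\CC[\SL(N)]$ under the geometric Satake equivalence. As a consequence,
Coulomb branches of star shaped quivers are Ginzburg-Kazhdan varieties.
We prove all three statements, our main concern being the isomorphism
$\scA\cong\Areg$.

We know two earlier proofs of this isomorphism. The original one
\cite[\S4]{BFN19} starts from the identification of one Coulomb branch
with the nilpotent cone and of another with an open zastava space
\cite{Quiver}. It constructs a hamiltonian $\SL(N)$-action, identifies
every costalk of $\scA$ with an Andersen-Jantzen module by reduction to
Kleinian surfaces, and determines the ring structure by a theorem of
Bielawski and Pidstrygach \cite{BP}. The recent proof of da Silveira
Dias \cite{Dias} first computes the relative Langlands dual of
$T^*\Hom(\CC^m,\CC^n)$. It relies on Ginzburg's results on gluing and
the derived Satake equivalence \cite{Gin}, which extend work of Teleman
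\cite{Tel}, and on the functoriality theorem of Gannon and Webster
\cite{GWe}.

The proof below uses none of these results. No Coulomb branch has to be
identified beforehand, and there is no analysis in codimension one. Its
inputs are the abelian geometric Satake equivalence, the Lusztig-Kato
formula, and the fixed point formula for minuscule monopole operators.
It runs as follows.
\begin{enumerate}
\item A count of Gelfand-Tsetlin patterns shows that $\scA$ lies in
  nonnegative perverse degrees, and that $\pH^0(\scA)$ has the same
  multiplicities as $\Areg$.
\item The $N$ copies of the vector representation in $\pH^0(\scA)$ give
  an explicit matrix with determinant $1$, whose entries satisfy no
  other relation. Hence $\pH^0(\scA)\cong\Areg$ as rings.
\item Each $\pH^k(\scA)$ is now a module over $\Areg$, hence a sum of
  copies of $\Areg$. One extra copy would make the costalks at large
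  coweights too big. To see this, the leading term of the count in (1)
  is enough.
\end{enumerate}
Step (1) and the use of the morphism $\pH^0(\scA)\to\scA$ are taken from
\cite[\S4]{BFN19}, where the appearance of patterns is credited to Gorin
\cite{Gor}. The generating function in (1) is the monopole formula of
\cite{CHMZ}. The recursion in (2) is a form of Gelfand-Tsetlin
coordinates (cf.\ \cite{KW,BP}), and the residue pairing used there also
occurs in \cite{Dias}. As far as we know, what is new is the way in which
(2) and (3) reduce the theorem to a determinant and a dimension count.

The commutativity is proved in \cite[\S3]{BFN19} by defining a second
product, comparing it with the first for $\bN=0$, and reducing to that
case by localization. We instead spread the product itself over the
Beilinson-Drinfeld Grassmannian. This idea is due to Lonergan
\cite[App.~B]{BFN19}, who carries it out for homology groups with a
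global convolution diagram of infinite type. We only add that the product
is an operation on three subbundles of a vector bundle of finite rank.
It therefore makes sense for sheaves and over any base, with no further
construction.

The ring objects are constructed, and the two theorems stated, in
\S\ref{sec:ring}. Their proofs occupy \S\ref{sec:comm} and
\S\ref{sec:reg}, which are independent of each other. Star shaped quivers
are treated in \S\ref{sec:star}. No result of \cite{BFN19} is assumed.

\subsection*{Notation}

We put $\cO=\CC[[z]]$, $\cK=\CC((z))$ and $\Gr_G=G_\cK/G_\cO$. Sheaves
have complex coefficients, and $\DC$ is the dualizing complex. The
$!$-restriction of $\cF\boxtimes\cG$ to the diagonal is
$\cF\otimes^!\cG$. The convolution is
$\cF\star\cG=m_*(\cF\tbox\cG)$, where
$m\colon\Gr_G\ttimes\Gr_G\to\Gr_G$. A ring object is an associative
unital algebra for $\star$. In sums and products, $\chi$ runs over the
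weights of $\bN$ with multiplicities.

\section{Ring objects on the affine Grassmannian}\label{sec:ring}

\subsection{Categorical conventions}

Let $D_G(\Gr_G)$ be the ind-completion of the bounded constructible
$G_\cO$-equivariant derived category. We define complexes and morphisms
on finite dimensional closed pieces of our ind-schemes, compatibly with
$!$-restriction. The Ext groups between bounded constructible complexes
on such a piece are finite dimensional in each degree. Hence the
Mittag-Leffler condition holds, and compatible morphisms between such
complexes glue uniquely. We leave the pieces out of the notation.

\subsection{Intersections of subbundles}

Let $L_0,L_1,\dots$ be subbundles, of ranks $r_0,r_1,\dots$, of a vector
bundle $W$ on a variety $Y$. We write $L_{ij}=L_i\cap L_j$,
$L_{ijk}=L_i\cap L_j\cap L_k$, etc.\ for intersections of total spaces,
and $\pi$ for any projection to $Y$. Put
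\[
  \scA_{ij}=\pi_*\DC_{L_{ij}}[-2r_j].
\]

A section of a rank $r$ bundle on a variety $Z$, with zero locus $Z_0$,
has a localized Euler class in $H^{2r}_{Z_0}(Z)$, namely the pull-back of
the Thom class. Cap product with it is a morphism
$\DC_Z\to\DC_{Z_0}[2r]$ on $Z$. We apply this to
$Z=L_{01}\times_YL_{12}$ and the section $(v,v')\mapsto v-v'$ of $L_1$.
Its zero locus is $L_{012}$, which is closed in $L_{02}$. We obtain
\begin{equation}\label{eq:product}
  \sfm_{012}\colon\scA_{01}\otimes^!\scA_{12}
  =\pi_*\DC_Z[-2r_1-2r_2]
  \longrightarrow\pi_*\DC_{L_{012}}[-2r_2]
  \longrightarrow\scA_{02}.
\end{equation}
This construction is equivariant for any group acting on the data.

\begin{Lemma}\label{lem:linear}
\textup{(1)} The $\scA_{ij}$ and $\sfm_{012}$ commute with $!$-pull-back
along any $Y'\to Y$.

\textup{(2)} For a direct sum of two collections of subbundles, they are
the $\otimes^!$-products of those for the summands.

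\textup{(3)} We have
$\sfm_{023}(\sfm_{012}\otimes^!\mathrm{id})
=\sfm_{013}(\mathrm{id}\otimes^!\sfm_{123})$.

\textup{(4)} If $L_0=L_1$, then $\scA_{01}=\DC_Y$ and $\sfm_{012}$ is the
identity. The same holds, with $\scA_{12}=\DC_Y$, if $L_1=L_2$.

\textup{(5)} Nothing changes if $W$ is enlarged, or if all bundles are
divided by a subbundle $L$ contained in every $L_i$.
\end{Lemma}

\begin{proof}
Localized Euler classes are multiplicative, and cap product with them
commutes with $!$-pull-back and proper push-forward. This gives (1) and
(2). It also shows that both sides of (3) are the cap product with the
Euler class of the section $(v-v',v'-v'')$ of $L_1\oplus L_2$ on
$L_{01}\times_YL_{12}\times_YL_{23}$, followed by push-forward along
$L_{0123}\subset L_{03}$.

In (4), $Z$ is a vector bundle over $L_{012}=L_{02}$, and the equation
$v=v'$ cuts out a section of it transversally. Pull-back to a bundle
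followed by restriction to a section is the identity.

In (5), the first claim is clear. Denote quotients by $L$ with a bar.
Pull-back along the affine bundle $L_{ij}\to\bar L_{ij}$ identifies
$\bar\scA_{ij}$ with $\scA_{ij}$. Now impose $v=v'$ in two steps. The
equation $\bar v=\bar v'$ is pulled back from $\bar Z$. Its zero locus is
an affine bundle over $\bar L_{012}$, in which the section $v-v'$ of $L$
cuts out the affine subbundle $L_{012}$ transversally. So the second step
commutes with pull-back from $\bar L_{012}$.
\end{proof}

Now let $\scP_0,\scP_1,\dots$ be $G$-bundles on $Y\times\mathbb A^1$,
identified with each other away from the zeros of a monic polynomial
$f(z)$ whose coefficients are functions on $Y$. Let $E_i$ be the
$\cO_Y[z]$-module of sections of the $\bN$-bundle associated with
$\scP_i$. For $c\gg0$ we have subbundles
\begin{equation}\label{eq:lattices}
  L_i=E_i/f^cE_0\ \subset\ W=f^{-c}E_0/f^cE_0 .
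\end{equation}
By Lemma~\ref{lem:linear}(5), the resulting $\scA_{ij}$ and $\sfm_{ijk}$
do not depend on the two lattices used to bound the $E_i$.

\subsection{The ring object of a representation}

Let $\cT=G_\cK\times_{G_\cO}\bN_\cO$. The variety of triples is
$\cR=\{[g,s]\in\cT\mid gs\in\bN_\cO\}$. Its fiber over $[g]\in\Gr_G$ is
$\bN_\cO\cap g\bN_\cO$. Apply \eqref{eq:lattices} on $\Gr_G$, with $f=z$,
$\scP_0$ trivial and $\scP_1$ universal. Then $L_{01}$ is a finite
dimensional approximation of $\cR$, and $\scA_{01}$ is by definition
\[
  \scA_{G,\bN}=\pi_*\DC_\cR[-2\dim\bN_\cO]\in D_G(\Gr_G).
\]

On $\Gr_G\ttimes\Gr_G$ there are three bundles, with lattices $\bN_\cO$,
$g_1\bN_\cO$ and $g_1g_2\bN_\cO$. By Lemma~\ref{lem:linear}(1),
\eqref{eq:product} is a morphism
$\scA_{G,\bN}\tbox\scA_{G,\bN}\to m^!\scA_{G,\bN}$. Since $m$ is proper,
adjunction gives
\[
  \sfm\colon\scA_{G,\bN}\star\scA_{G,\bN}\to\scA_{G,\bN}.
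\]

\begin{Proposition}[{\cite[Prop.~2.1]{BFN19}}]
The pair $(\scA_{G,\bN},\sfm)$ is a ring object, also equivariantly for
the loop rotation. The product is that of \cite{BFN19}, and it induces
the convolution product of \cite{BFN18} on
$H^*_{G_\cO}(\scA_{G,\bN})=H_*^{G_\cO}(\cR)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:linear}(4), the costalk at the base point is $\CC$, and
the resulting morphism from the skyscraper sheaf is a unit.
Associativity is Lemma~\ref{lem:linear}(3) on the triple twisted product.
All the data are preserved by the loop rotation.

In \cite{BFN18,BFN19} the product is defined, on homology and on sheaves,
in three steps: restriction with supports along
\[
  G_\cK\times\cR\to\cT\times\cR,\qquad
  (g_1,[g_2,s])\mapsto([g_1,g_2s],[g_2,s]),
\]
descent by $G_\cO$, and proper push-forward to $\cR$. The displayed map
is the embedding of the locus $s'=g_2s$ in
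$G_\cK\times\bN_\cO\times\cR=\{(g_1,s',[g_2,s])\}$, followed by a
$G_\cO$-torsor. Pull-back along the torsor and descent produce $\tbox$.
With $v=g_1s'$ and $v'=g_1g_2s$ the equation reads $v=v'$, so the
restriction is the first arrow of \eqref{eq:product}. The push-forward is
the second arrow, followed by $m_*m^!\to\mathrm{id}$.
\end{proof}

Let $\Theta$ be the commutativity constraint of $\star$. Its definition
is recalled in \S\ref{sec:comm}, where we prove the following.

\begin{Theorem}[{\cite[Th.~2.5]{BFN19}}]\label{thm:comm}
The ring object $\scA_{G,\bN}$ is commutative, that is,
$\sfm\circ\Theta=\sfm$ in $D_G(\Gr_G)$.
\end{Theorem}

\subsection{The regular sheaf}\label{subsec:reg}

Let $N\ge2$ and
\[
  \tilde G=\Bigl(\prod_{l=1}^N\GL(l)\Bigr)\Big/\CC^\times,\qquad
  \bN=\bigoplus_{l=2}^N\Hom(\CC^l,\CC^{l-1}),\qquad G=\PGL(N),
\]
where $\CC^\times$ is the diagonal scalar subgroup. (For other
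orientations see Remark~\ref{rem:orient}.) We use the modified grading of
\cite[\S4]{BFN19}: on the connected component of $z^\mu$, the complex
$\scA_{\tilde G,\bN}$ is shifted by
$[-\sum_\chi\langle\chi,\mu\rangle]$. The shift is additive in $\mu$, so
we still have a ring object. Its cohomology ring is only regraded, since
the original one is concentrated in even degrees.

Let $p\colon\tilde G_\cO\backslash\Gr_{\tilde G}\to
G_\cO\backslash\Gr_G$ be induced by the projection to the last factor.
The direct image $p_*$ is the colimit of direct images from finite
dimensional closed pieces. As $p$ respects convolution diagrams,
adjunction gives morphisms $p_*\cF\star p_*\cG\to p_*(\cF\star\cG)$.
Thus $p_*$ preserves ring objects and their cohomology rings. Let
$\scA\in D_G(\Gr_G)$ be the direct image of the shifted
$\scA_{\tilde G,\bN}$. Let $\Areg$ be the perverse ring object
corresponding to the algebra $\CC[\SL(N)]$ with the regular action.

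\begin{Theorem}[{\cite[Th.~2.11]{BFN19}}]\label{thm:reg}
There is an isomorphism of ring objects $\Areg\cong\scA$ in
$D_{\PGL(N)}(\Gr_{\PGL(N)})$.
\end{Theorem}

This is proved in \S\ref{sec:reg}.

\section{Proof of commutativity}\label{sec:comm}

In this section $(G,\bN)$ is arbitrary and $\scA=\scA_{G,\bN}$. The
kernel of $G_\cO\to G$ is pro-unipotent, so it is enough to prove the
equality of morphisms $G$-equivariantly.

\subsection{The constraint}

We recall the definition from \cite[\S5]{MV} and \cite{Gai}. Let
$X=\mathbb A^1$ and $\Gr_X=X\times\Gr_G$. A subscript $X$ on a complex or
a morphism means $\DC_X\boxtimes(-)$. The Beilinson-Drinfeld Grassmannian
$\Gr_{X^2}$ classifies two points $x_1,x_2\in X$ and a $G$-bundle
trivialized away from them. The space $\Gr_X\ttimes\Gr_X$ classifies
chains $\scP_0,\scP_1,\scP_2$, where $\scP_0$ is trivial and $\scP_i$ is
a modification of $\scP_{i-1}$ at $x_i$. Forgetting $\scP_1$ is a proper
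map $m\colon\Gr_X\ttimes\Gr_X\to\Gr_{X^2}$. Over $U=\{x_1\ne x_2\}$ it is
an isomorphism, and both spaces are $(\Gr_X\times\Gr_X)|_U$.

Let $\iota\colon\Gr_X\to\Gr_{X^2}$ be the part over the diagonal, and put
$\cF=m_*(\scA_X\tbox\scA_X)$. Then
\[
  \iota^!\cF=(\scA\star\scA)_X,\qquad
  \cF|_U=(\scA_X\boxtimes\scA_X)|_U .
\]
Let $\tau$ be the involution of $\Gr_{X^2}$ exchanging $x_1$ and $x_2$.
We have $\tau\iota=\iota$, and the exchange of factors gives
$\theta\colon\cF|_U\cong\tau^!\cF|_U$.

Let $\psi$ be the nearby cycle functor for $x_1-x_2$, shifted so that the
dual specialization \cite[\S8.6]{KS} is a natural transformation
$\ps\colon\psi(-|_U)\to\iota^!$. It is invertible on $\cF$ and
$\tau^!\cF$. Indeed $\scA_X\boxtimes\scA_X$ has no vanishing cycles, and
these commute with smooth pull-back and proper push-forward. The
constraint is defined by
\begin{equation}\label{eq:Theta}
  \Theta_X\circ\ps=\ps\circ\psi(\theta).
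\end{equation}

\subsection{Completion of the proof}

Apply \eqref{eq:lattices} with $f=(z-x_1)(z-x_2)$. The trivial and the
universal bundle on $\Gr_{X^2}$ give a complex $\cG$ with
$\iota^!\cG=\scA_X$. These data are $\tau$-invariant, so
$\tau^!\cG=\cG$, by an identification which restricts to the identity
over the diagonal. On $\Gr_X\ttimes\Gr_X$, \eqref{eq:product} is a
morphism $\scA_X\tbox\scA_X\to m^!\cG$. Let $M\colon\cF\to\cG$ be its
adjoint. By Lemma~\ref{lem:linear}(1),
\[
  \iota^!M=\iota^!\tau^!M=\sfm_X .
\]

Over $U$ we have $L_i=L_i'\oplus L_i''$, with summands supported at $x_1$
and $x_2$ respectively. Here $L_1'=L_2'$ and $L_0''=L_1''$. By
Lemma~\ref{lem:linear}(2),(4), $M|_U$ is therefore the K\"unneth
isomorphism $\scA_{02}'\otimes^!\scA_{02}''\cong\scA_{02}$. This is
symmetric in the two points, so $M|_U=\tau^!M|_U\circ\theta$. Naturality
of $\ps$ and \eqref{eq:Theta} give
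\[
  \sfm_X\circ\ps=\ps\circ\psi(M|_U)
  =\ps\circ\psi(\tau^!M|_U)\circ\psi(\theta)
  =\sfm_X\circ\Theta_X\circ\ps .
\]
Cancel $\ps$ and restrict to a point of $X$. This proves
Theorem~\ref{thm:comm}.\qed

\section{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}

We return to the notation of \S\ref{subsec:reg}, and put
\[
  S=H_G^*(\mathrm{pt}),\qquad
  C=H^*_{G_\cO}(\scA)=H_*^{\tilde G_\cO}(\cR),\qquad r=\binom N2 .
\]
Let $\ft$ be the Cartan subalgebra and $\Weyl$ the Weyl group of
$\tilde G$. Then $\dim\ft=r+N-1$.

\subsection{Recollections}

For a dominant coweight $\lambda$ of $G$, let
$j_\lambda\colon\Gr^\lambda_G\to\Gr_G$ be the orbit of $z^\lambda$. Its
dimension is $d_\lambda=\sum_{i<j}|\lambda_i-\lambda_j|$. Let
$\IC_\lambda$ be its intersection complex, and $V_\lambda$ the
irreducible $\SL(N)$-module of highest weight $\lambda$. Put
$\rho=(N-1,\dots,1,0)$. We use three standard results.

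\smallskip
(A) \emph{Geometric Satake equivalence} (\cite{MV}, \cite[\S5]{Zhu}).
Convolution is exact for the perverse $t$-structure. Cohomology is a
monoidal equivalence from the heart of $D_G(\Gr_G)$ to rational
$\SL(N)$-modules, and $H^*(\IC_\lambda)=V_\lambda$. For perverse $\cF$,
the $S$-module $H^*_{G_\cO}(\cF)$ is free, and its reduction modulo the
augmentation ideal is $H^*(\cF)$. The monoidal structure on $H^*$ is the
reduction of the exterior product
$H^*_{G_\cO}(\cF)\otimes_SH^*_{G_\cO}(\cG)\to H^*_{G_\cO}(\cF\star\cG)$.

\smallskip
(B) \emph{Lusztig-Kato formula} (\cite{Lus,Kato}). Define $P_\beta(q)$ by
$\prod_\alpha(1-qe^\alpha)^{-1}=\sum_\beta P_\beta(q)e^\beta$, where
$\alpha$ runs over the $r$ positive roots of $\SL(N)$. The cohomology
sheaves of $j_\lambda^!\IC_\nu$ are constant, and occur only in degrees
$2a-d_\lambda$ with $a\in\ZZ_{\ge0}$. The rank in this degree is the
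coefficient of $q^a$ in
\[
  \sum_{w\in\mathfrak S_N}\operatorname{sgn}(w)\,
  P_{w(\nu+\rho)-\rho-\lambda}(q).
\]

(C) \emph{Fixed point formula} (\cite[Rem.~5.23, Prop.~6.6]{BFN18}; it
holds for every gauge theory). Let $K$ be the fraction field of the group
algebra $\bigoplus_\mu\CC[\ft]u^\mu$ of the coweight lattice of
$\tilde G$. Restriction to the zero section and localization at torus
fixed points embed $C$ into $K$ as an
$H^*_{\tilde G}(\mathrm{pt})$-algebra. Let $\cR_\mu$ be the part of $\cR$
over $\Gr^\mu_{\tilde G}$. If this orbit is closed and
$\xi\in H^*_{\tilde G}(\Gr^\mu_{\tilde G})=\CC[\ft]^{\Weyl_\mu}$, then in
$K$ we have
\begin{equation}\label{eq:fixed}
  \xi\cap[\cR_\mu]=\sum_{w\in\Weyl/\Weyl_\mu}w\left(\xi\,u^\mu\,
  \frac{\prod_{\langle\chi,\mu\rangle<0}\chi^{-\langle\chi,\mu\rangle}}
       {\prod_{\langle\alpha,\mu\rangle>0}\alpha}\right),
\end{equation}
where $\alpha$ now runs over the roots of $\tilde G$.

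\smallskip
We measure costalks of $\cF\in D_G(\Gr_G)$ by
\[
  \Gamma^k_\lambda(\cF)=\Hom(j_{\lambda!}\CC[d_\lambda],\cF[k])
  =H^{k-d_\lambda}_{G_\cO}(\Gr_G^\lambda,j_\lambda^!\cF).
\]
The objects $j_{\lambda!}\CC$ generate the category, so $\cF=0$ if all
these groups vanish. By the definition of the perverse $t$-structure,
$\cF\in\pD^{\ge k}$ if and only if $\Gamma^i_\lambda(\cF)=0$ for all
$\lambda$ and all $i<k$. Semisimplicity of the heart gives
$\pH^0(j_{\lambda!}\CC[d_\lambda])=\IC_\lambda$. Hence
\begin{equation}\label{eq:lowest}
  \Gamma^k_\lambda(\cF)=\Hom(\IC_\lambda,\pH^k(\cF))
  \qquad\text{for }\cF\in\pD^{\ge k}.
\end{equation}

\subsection{Costalks and Gelfand-Tsetlin patterns}

Fix a lift of $\lambda$ to $\ZZ^N$. A dominant coweight of $\tilde G$
over $\lambda$ is an \emph{array} $\mu=(\mu^1,\dots,\mu^N)$ of weakly
decreasing rows $\mu^l\in\ZZ^l$, with top row $\mu^N=\lambda$. It has $r$
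entries below the top row. Put
\[
  b_l(s)=\#\{i\mid\mu^l_i>s\},\qquad
  \delta(\mu)=\sum_{l=2}^N\sum_{s\in\ZZ}\binom{b_l(s)-b_{l-1}(s)}2 .
\]
Here $\binom c2=c(c-1)/2$ is a nonnegative integer for every $c\in\ZZ$,
and is zero only for $c=0,1$.

\begin{Lemma}\label{lem:count}
\textup{(1)} The groups $\Gamma^k_\lambda(\scA)$ vanish for odd $k$, and
\[
  \sum_a\dim\Gamma^{2a}_\lambda(\scA)\,q^a
  =\sum_{\mu^N=\lambda}q^{\delta(\mu)}H_\mu(q),
\]
where $H_\mu(q)$ is the Hilbert series of $\CC[\ft]^{\Weyl_\mu}$ by
polynomial degree.

\textup{(2)} Exactly $\dim V_\lambda$ arrays with top row $\lambda$ have
$\delta(\mu)=0$.

\textup{(3)} For fixed $a\ge0$ and $n\to\infty$, there are
$n^r+O(n^{r-1})$ arrays with top row $n\rho$ and $\delta(\mu)\le a$.
\end{Lemma}

\begin{proof}
(1) The orbit $\Gr^\mu_{\tilde G}$ is smooth of dimension
$d_\mu=\sum_ld_{\mu^l}$. Over it $\cR$ is a subbundle of $\cT$ of corank
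$\sum_\chi\max(0,-\langle\chi,\mu\rangle)$. With our shift, the
$!$-restriction of $\scA_{\tilde G,\bN}$ to the orbit is thus
$\CC[2d_\mu-\sum_\chi|\langle\chi,\mu\rangle|]$. By base change, the
orbit contributes to $\Gamma^*_\lambda(\scA)$ a free module of rank one
over $\CC[\ft]^{\Weyl_\mu}$, with generator $[\cR_\mu]$ in degree
\[
  d_\lambda-2d_\mu+\sum_\chi|\langle\chi,\mu\rangle|
  =\sum_{l=2}^N\Bigl(\sum_{i,j}|\mu^l_i-\mu^{l-1}_j|
   -d_{\mu^l}-d_{\mu^{l-1}}\Bigr).
\]
The distance between two integers is the number of $s\in\ZZ$ exceeded by
exactly one of them. With $b=b_l(s)$ and $c=b_{l-1}(s)$, the contribution
of $s$ to the $l$-th term is therefore
\[
  b(l-1-c)+c(l-b)-b(l-b)-c(l-1-c)=(b-c)(b-c-1).
\]
So the degree is $2\delta(\mu)$. All contributions are even, hence the
long exact sequences of the stratification split.

(2) Consider the interlacing inequalities
$\mu^l_i\ge\mu^{l-1}_i\ge\mu^l_{i+1}$. If they all hold, every
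$b_l(s)-b_{l-1}(s)$ is $0$ or $1$, so $\delta(\mu)=0$. On the other hand,
this difference is at most $-1$ for $\mu^l_i\le s<\mu^{l-1}_i$, and at
least $2$ for $\mu^{l-1}_i\le s<\mu^l_{i+1}$. Hence each inequality fails
by at most $\delta(\mu)$. Thus the arrays with $\delta(\mu)=0$ are the
Gelfand-Tsetlin patterns, which index a basis of $V_\lambda$.

(3) There are $\dim V_{n\rho}=(n+1)^r$ arrays with $\delta(\mu)=0$.
Suppose $0<\delta(\mu)\le a$, and choose the rows from the top down. Each
inequality fails by at most $a$, so each of the $r$ entries has $O(n)$
possible values. Some inequality does fail, so some entry is within $a$
of an entry of the row above, and has $O(1)$ possible values. This leaves
$O(n^{r-1})$ arrays.
\end{proof}

By (1) we have $\scA\in\pD^{\ge0}$. Put $\scA^0=\pH^0(\scA)$, and let
$\sigma\colon\scA^0\to\scA$ be the truncation morphism. By (1), (2) and
\eqref{eq:lowest},
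\begin{equation}\label{eq:mult}
  \scA^0\cong\bigoplus_\lambda\IC_\lambda^{\oplus\dim V_\lambda}.
\end{equation}
A morphism from a perverse object to $\scA$ factors uniquely through
$\sigma$. Since convolution preserves perversity, $\scA^0$ has a unique
ring structure for which $\sigma$ is a ring homomorphism.

\subsection{A matrix of monopole operators}

Identify $\ft$ with the hyperplane $\sum_iw_{N,i}=0$ in the space with
coordinates $w_{l,i}$ ($1\le i\le l\le N$). Let $u_{l,i}\in K$ correspond
to the coordinate coweights. Then $K$ is generated by the $w_{l,i}$ and
$u_{l,i}$. As we have divided by the diagonal $\CC^\times$, we have
$\prod_{l,i}u_{l,i}=1$. Put $Q_l(x)=\prod_i(x-w_{l,i})$ and $Q_0=1$. The
coefficients of $Q_N$ generate $S$.

Let $\varpi=(1,0,\dots,0)$. The orbit $\Gr_G^\varpi=\mathbb P^{N-1}$ is
closed, and $\IC_\varpi$ is its shifted constant sheaf. Let
$h\in H^2_G(\mathbb P^{N-1})$ be the class which restricts to $w_{N,i}$
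at the $i$-th fixed point. Then $1,h,\dots,h^{N-1}$ is an $S$-basis of
$H^*_{G_\cO}(\IC_\varpi)$.

\begin{Proposition}\label{prop:matrix}
There are morphisms $\phi_1,\dots,\phi_N\colon\IC_\varpi\to\scA$ such
that the matrix $g=(\phi_k(h^{j-1}))_{k,j}$ over $C$ has determinant $1$,
and the resulting homomorphism $S\otimes\CC[\SL(N)]\to C$ is injective.
\end{Proposition}

\begin{proof}
Let $\mu(k)$ be the array whose rows $k,\dots,N$ are $(1,0,\dots,0)$ and
whose other rows are zero. It is a Gelfand-Tsetlin pattern, and its orbit
$\mathbb P^{k-1}\times\dots\times\mathbb P^{N-1}$ is closed. We take
\[
  \phi_k=\pm[\cR_{\mu(k)}]\in\Gamma^0_\varpi(\scA)
  =\Hom(\IC_\varpi,\scA).
\]
The weights of $\bN$ are $w_{l-1,i}-w_{l,i'}$. So for a suitable sign of
$\phi_k$, formula \eqref{eq:fixed} reads
\begin{equation}\label{eq:entries}
  g_{kj}=\sum_{i_k,\dots,i_N}w_{N,i_N}^{\,j-1}\prod_{l=k}^N
  \frac{u_{l,i_l}\prod_{i\ne i_{l-1}}(w_{l,i_l}-w_{l-1,i})}
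       {Q_l'(w_{l,i_l})}.
\end{equation}
Here $1\le i_l\le l$, and for $l=k$ no index $i$ is omitted.

We rewrite this as a recursion. Identify $K[x]/(Q_l)$ with the
polynomials of degree $<l$. Such a polynomial satisfies Lagrange's formula
\[
  f(x)=\sum_i\frac{f(w_{l,i})}{Q_l'(w_{l,i})}\prod_{i'\ne i}(x-w_{l,i'}).
\]
In particular
$\langle f,\tilde f\rangle_l
=\sum_if(w_{l,i})\tilde f(w_{l,i})/Q_l'(w_{l,i})$
is the coefficient of $x^{l-1}$ in $f\tilde f\bmod Q_l$. The Gram matrix
of $1,x,\dots,x^{l-1}$ for this pairing has ones on the antidiagonal and
zeros above it. So its determinant is $\pm1$.

Let $u_l\in K[x]/(Q_l)$ be the unit with values $u_l(w_{l,i})=u_{l,i}$.
For $l=1,\dots,N$ define elements of $K[x]/(Q_l)$ by
\begin{equation}\label{eq:recursion}
  (f_{l,1},\dots,f_{l,l})
  =u_l\cdot(f_{l-1,1},\dots,f_{l-1,l-1},Q_{l-1})\bmod Q_l .
\end{equation}
Expanding $f_{N-1,k},\dots,f_{k,k}$ in turn by Lagrange's formula, we see
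that \eqref{eq:entries} says
\begin{equation}\label{eq:pairing}
  g_{kj}=\langle f_{N,k},x^{j-1}\rangle_N .
\end{equation}

Take determinants in \eqref{eq:recursion} with respect to monomial bases.
Appending the monic polynomial $Q_{l-1}$ does not change the determinant,
and multiplication by $u_l$ has determinant $\prod_iu_{l,i}$. Hence
$f_{l,1},\dots,f_{l,l}$ is a basis for each $l$, and
\[
  \det g=\pm\prod_{l,i}u_{l,i}=\pm1 .
\]

Next we run the recursion backwards. Let $K'$ be the algebraic closure in
$K$ of the subfield generated by $S$ and the $g_{kj}$. Suppose that $Q_l$
and all $f_{l,k}$ have coefficients in $K'$. This holds for $l=N$ by
\eqref{eq:pairing}. Then the roots $w_{l,i}$ lie in $K'$. By
\eqref{eq:recursion},
\[
  \langle u_l^{-1},f_{l,k}\rangle_l=0\quad(k<l),\qquad
  \langle u_l^{-1},f_{l,l}\rangle_l=1 .
\]
This is a nondegenerate linear system over $K'$ for $u_l^{-1}$. Hence
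$u_{l,i}\in K'$, and by \eqref{eq:recursion} $Q_{l-1}$ and all
$f_{l-1,k}$ have coefficients in $K'$. Descending induction gives $K'=K$.

Finally, change the sign of $\phi_1$ if necessary, so that $\det g=1$.
The image of $S\otimes\CC[\SL(N)]$ has the same transcendence degree as
$K$, namely $2\dim\ft=(N-1)+(N^2-1)$. This is the dimension of the domain
$S\otimes\CC[\SL(N)]$, so the kernel is zero.
\end{proof}

\begin{Remark}\label{rem:orient}
Reversing an arrow of the quiver does not affect Lemma~\ref{lem:count}.
It multiplies the coefficient of $u^\mu$ in \eqref{eq:fixed} by
$\pm\prod_\chi\chi^{\langle\chi,\mu\rangle}$, where $\chi$ runs over the
weights of that arrow and the sign is constant on $\Weyl$-orbits. Now
$u^\mu\mapsto\prod_\chi\chi^{\langle\chi,\mu\rangle}u^\mu$ is an
automorphism of $K$ over $\CC[\ft]$. So Proposition~\ref{prop:matrix},
and with it the theorem, holds for every orientation.
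\end{Remark}

\subsection{The zeroth perverse cohomology}

\begin{Proposition}\label{prop:zero}
The map $H^*_{G_\cO}(\scA^0)\to C$ induced by $\sigma$ is injective, and
$\scA^0\cong\Areg$ as ring objects.
\end{Proposition}

\begin{proof}
Put $C^0=H^*_{G_\cO}(\scA^0)$. The $\phi_k$ factor through $\scA^0$, so
$g$ lifts to a matrix $g^0$ over the $S$-algebra $C^0$.

For $e\ge0$, let $\Lambda_e$ be the set of $\lambda$ such that
$V_\lambda$ occurs in $V_\varpi^{\otimes i}$ for some $i\le e$. Let
$C^0_e\subset C^0$ be the equivariant cohomology of the summands of
\eqref{eq:mult} with $\lambda\in\Lambda_e$. It is a free $S$-module of
rank
\[
  n_e=\sum_{\lambda\in\Lambda_e}(\dim V_\lambda)^2 .
\]
It contains every product of $i\le e$ entries of $g^0$, because such a
product comes from a morphism $\IC_\varpi^{\star i}\to\scA^0$. By the
Peter-Weyl theorem, $n_e$ is also the dimension of the space of functions
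on $\SL(N)$ given by polynomials of degree $\le e$ in the entries. By
Proposition~\ref{prop:matrix}, the image of $C^0_e$ in $C$ therefore has
rank at least $n_e$. Hence $C^0_e\to C$ is injective. The $C^0_e$ exhaust
$C^0$, so the first assertion follows.

In particular $C^0$ is commutative and $\det g^0=1$. Reduce modulo the
augmentation ideal of $S$. We get an algebra homomorphism
$\CC[\SL(N)]\to H^*(\scA^0)$. Use the basis $1,h,\dots,h^{N-1}$ to
identify $H^*(\IC_\varpi)$ with the vector representation. Each row of
$g^0$ reduces to the image of this basis under an equivariant map, so our
homomorphism is equivariant for right translations. Its kernel is a
proper invariant ideal, hence zero. By \eqref{eq:mult} the two sides have
the same finite multiplicities, so it is an isomorphism. Now apply (A).
\end{proof}

\subsection{Completion of the proof}

It remains to show that the cone $\scB\in\pD^{\ge1}$ of $\sigma$ is zero.
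Suppose it is not. Let $k\ge1$ be minimal such that
$\Gamma^k_\lambda(\scB)\ne0$ for some $\lambda$. Then
$\scB\in\pD^{\ge k}$ and $\pH^k(\scA)=\pH^k(\scB)\ne0$.

Since convolution is exact, $\scA^0\star\scA\to\scA$ makes $\pH^k(\scA)$
a module over $\scA^0=\Areg$. Under (A), such a module is a translation
equivariant quasi-coherent sheaf on $\SL(N)$, hence a direct sum of
copies of $\CC[\SL(N)]$. By \eqref{eq:lowest},
\begin{equation}\label{eq:big}
  \dim\Gamma^k_\lambda(\scB)\ge\dim V_\lambda
  \qquad\text{for \emph{every} }\lambda .
\end{equation}
We compare this with the exact sequence
\begin{equation}\label{eq:les}
  0\to\Gamma^k_\lambda(\scA^0)\to\Gamma^k_\lambda(\scA)
  \to\Gamma^k_\lambda(\scB)\to\Gamma^{k+1}_\lambda(\scA^0)
  \to\Gamma^{k+1}_\lambda(\scA).
\end{equation}
Note that $\Gamma^*_\lambda(\scA^0)$ is concentrated in even degrees by
(B), and $\Gamma^*_\lambda(\scA)$ by Lemma~\ref{lem:count}.

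\smallskip
\emph{Suppose $k$ is odd.} Take $\lambda=0$. On the neutral component all
$d_\nu$ are even, so the long exact sequences computing $C^0$ from the
orbits split there. Hence $\Gamma^*_0(\scA^0)$ embeds into $C^0$, and
thus into $C$ by Proposition~\ref{prop:zero}. This embedding factors
through $\Gamma_0^*(\scA)$, so the last arrow of \eqref{eq:les} is
injective. As $\Gamma^k_0(\scA)=0$, we get $\Gamma^k_0(\scB)=0$, contrary
to \eqref{eq:big}.

\smallskip
\emph{Suppose $k=2a$ is even.} Take $\lambda=n\rho$ with $n\to\infty$.
As $\Gamma^{k+1}_\lambda(\scA^0)=0$, \eqref{eq:big} and \eqref{eq:les}
give
\begin{equation}\label{eq:gap}
  \dim\Gamma^{2a}_{n\rho}(\scA)
  \ge\dim\Gamma^{2a}_{n\rho}(\scA^0)+(n+1)^r .
\end{equation}
Let $c_a$ be the coefficient of $q^a$ in $(1-q)^{-(r+N-1)}$, the Hilbert
series of $\CC[\ft]$. The coefficient of $q^a$ in
$q^{\delta(\mu)}H_\mu(q)$ is at most $c_a$, and is zero if
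$\delta(\mu)>a$. By Lemma~\ref{lem:count}(1),(3),
\begin{equation}\label{eq:upper}
  \dim\Gamma^{2a}_{n\rho}(\scA)\le c_an^r+O(n^{r-1}).
\end{equation}

Let $\mathsf D(\nu)$ be Weyl's dimension polynomial, of degree $r$. It is
alternating for the action $\nu\mapsto w(\nu+\rho)-\rho$, and so vanishes
when $\nu+\rho$ is singular. Since $n\rho$ is regular,
$H^*_{G_\cO}(\Gr_G^{n\rho})$ has Hilbert series $(1-q)^{-(N-1)}$. Thus
(B) and \eqref{eq:mult} give
\begin{align*}
  (1-q)^{N-1}\sum_i\dim\Gamma^{2i}_{n\rho}(\scA^0)\,q^i
  &=\sum_{\nu\text{ dominant}}\ \sum_w\operatorname{sgn}(w)\,
    \mathsf D(\nu)\,P_{w(\nu+\rho)-\rho-n\rho}(q)\\
  &=\sum_\beta\mathsf D(n\rho+\beta)\,P_\beta(q).
\end{align*}
The $\beta$ contributing to degrees $\le a$ form a finite set independent
of $n$. For each of them $\mathsf D(n\rho+\beta)=n^r+O(n^{r-1})$. As
$\sum_\beta P_\beta(q)=(1-q)^{-r}$, we obtain
\[
  \dim\Gamma^{2a}_{n\rho}(\scA^0)=c_an^r+O(n^{r-1}).
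\]
Together with \eqref{eq:upper}, this contradicts \eqref{eq:gap} for large
$n$.

\smallskip
Hence $\scB=0$, and $\sigma\colon\Areg\cong\scA^0\to\scA$ is an
isomorphism of ring objects. This proves Theorem~\ref{thm:reg}.\qed

\section{Star shaped quivers}\label{sec:star}

Consider the quiver with a central vertex of dimension $N$ and $b$ legs
with dimensions $N-1,\dots,1$. Its gauge group modulo diagonal scalars is
the $b$-fold fiber product
$\hat G=\tilde G\times_G\dots\times_G\tilde G$, acting on
$\bN^{\oplus b}$. The Ginzburg-Kazhdan variety for $\SL(N)$, as described
in \cite[\S5]{BFN19}, is
\[
  W^b=\Spec H^*_{G_\cO}(\Gr_G,\Areg^{\otimes^!b}).
\]
The product on a $\otimes^!$-product of ring objects $\cF_i$ is the
$\otimes^!$-product of the morphisms $\cF_i\tbox\cF_i\to m^!\cF_i$. The
following formal deduction is the one given in \cite{BFN19}.

\begin{Theorem}[{\cite[Th.~5.1]{BFN19}}]
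The Coulomb branch of $(\hat G,\bN^{\oplus b})$ is isomorphic to $W^b$.
\end{Theorem}

\begin{proof}
The affine Grassmannian of $\hat G$ and its convolution diagram are the
fiber products of those of $\tilde G$ over those of $G$. By
Lemma~\ref{lem:linear}(1),(2), the ring object of
$(\hat G,\bN^{\oplus b})$ is the $\otimes^!$-product of the $b$
pull-backs of $\scA_{\tilde G,\bN}$. By base change and the K\"unneth
formula, its direct image on $\Gr_G$ is the ring object
$(p_*\scA_{\tilde G,\bN})^{\otimes^!b}$.

By the proof of Lemma~\ref{lem:count}(1), the shift in the definition of
$\scA$ has the parity of $d_\lambda$. So on cohomology, passing to
$\scA^{\otimes^!b}$ only changes the grading and multiplies the product
of two odd classes by the Koszul sign $(-1)^{b(b-1)/2}$. If this sign is
$-1$, it is removed by rescaling odd classes by $\sqrt{-1}$. Now apply
Theorem~\ref{thm:reg}.
\end{proof}

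\end{document}
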